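# Ratio asymptotics for polynomials orthogonal with respect to a continuous Sobolev inner product

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the analogue of Rakhmanov's theorem for inner products $\sum_{j=0}^N\int f^{(j)}g^{(j)}d\mu_j$ on $[-1,1]$ for which multiplication by $x$ is bounded. The analogue is false: for some weight $w>0$ a.e., the polynomials orthogonal with respect to $\int(fg+f'g')w\,dx$ have no ratio asymptotics. It becomes true when the sets on which $\mu_N'$ is small are measured by Hausdorff content with gauge $t\log(1/t)$ instead of Lebesgue measure, and this gauge is sharp. Under Rakhmanov's own condition, ratio asymptotics holds along a set of degrees of density one.

*Keywords:* Sobolev orthogonal polynomials, ratio asymptotics, Rakhmanov's theorem. *Subject classification:* 42C05.

## 1. Introduction

Outside the interval of orthogonality, the asymptotic theory of standard orthogonal polynomials has three levels:

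1. $n$th root asymptotics, for regular measures;
2. ratio and relative asymptotics, for measures whose derivative is positive almost everywhere;
3. strong asymptotics, for measures in the Szegő class.

Much work has gone into carrying this theory over to Sobolev inner products; see the surveys [11], [13]. When the derivatives are integrated against general measures, the first and third levels have been reached. This paper is about the second.

Let $\mu_0,\dots,\mu_N$, $N\ge1$, be finite positive Borel measures on $\Delta=[-1,1]$, let $w=\mu_N'$, and put
$$\langle f,g\rangle=\sum_{j=0}^N\int f^{(j)}g^{(j)}\,d\mu_j .\tag{1.1}$$
We assume that $\|p\|=\langle p,\bar p\rangle^{1/2}$ is a norm on polynomials. The monic and orthonormal polynomials are $S_n$ and $s_n=\gamma_nS_n$, with $\gamma_n>0$. We write $\varphi(z)=z+\sqrt{z^2-1}$, with $|\varphi|>1$ off $\Delta$. The symbol $\rightrightarrows$ denotes uniform convergence on compact subsets of $\mathbb C\setminus\Delta$.

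Rakhmanov [17] proved that if $\mu$ is supported on $\Delta$ and $\mu'>0$ a.e., then its monic orthogonal polynomials satisfy
$$\frac{L_{n+1}(z)}{L_n(z)}\rightrightarrows\frac{\varphi(z)}2 .\tag{1.2}$$
Máté, Nevai and Totik [15] built a theory of relative asymptotics on this result. The theory survives when derivatives enter only through point evaluations. Extending [10], López, Marcellán and Van Assche [6] added to $\int fg\,d\mu$ the terms $M_{j,i}f^{(i)}(c_j)g^{(i)}(c_j)$, $i\in I_j$, with $M_{j,i}\ne0$ and $c_j\notin\Delta$. They showed that (1.2) alone gives, for the new monic polynomials,
$$\frac{\widehat S_n(z)}{L_n(z)}\rightrightarrows\prod_{j=1}^m\left(\frac{(\varphi(z)-\varphi(c_j))^2}{2\varphi(z)(z-c_j)}\right)^{|I_j|}.\tag{1.3}$$

For the continuous products (1.1), strong asymptotics under Szegő's condition is due to Martínez-Finkelshtein [12] for $N=1$, and to [14], [7] for general $N$. Recent work such as [9] also stays in the Szegő class. Zero distribution and $n$th root asymptotics were obtained by Gautschi and Kuijlaars [2] and by López and Pijeira [8]. The latter paper introduced what has become the standard structural hypothesis,
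$$\|xp\|\le C\|p\|\qquad\text{for all polynomials }p .\tag{1.4}$$
It holds when the measures are sequentially dominated ($\mu_j\le C\mu_{j-1}$), in particular when they coincide; see also [18]. To our knowledge, no general ratio theorem has been available outside the Szegő class. The natural question is whether (1.4) and $w>0$ a.e. imply
$$\frac{S_{n+1}(z)}{S_n(z)}\rightrightarrows\frac{\varphi(z)}2 .\tag{1.5}$$

The answer is no. In Theorem 4 we construct a weight with $0<w\le1$ a.e. such that (1.5) fails already for
$$\langle f,g\rangle=\int_{-1}^1(fg+f'g')\,w\,dx .\tag{1.6}$$

We also find the condition that replaces Rakhmanov's. For a positive function $h$ on $(0,1]$, let $\mathcal H_h(Z)$ be the infimum of $\sum h(|J_i|)$ over all countable covers of $Z$ by intervals $J_i$ of length at most one. From now on $h(t)=t\log(e/t)$, the gauge of Beurling–Carleson sets [1]. Our condition is:
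$$\text{for each }\varepsilon>0\text{ there is a Borel set }Z\text{ with }\ \mathcal H_h(Z)<\varepsilon\ \text{ and }\ \int_{\Delta\setminus Z}\log w\,dx>-\infty .\tag{1.7}$$
It implies $w>0$ a.e., and it holds in each of the following cases:

- (a) $\log w\in L^1(\Delta)$;
- (b) $\mathcal H_h(\{w<t\})\to0$ as $t\to0$;
- (c) $\log w$ is locally integrable off a closed set of Hausdorff dimension less than one, however fast $w$ vanishes on that set.

Rakhmanov's condition is (b) with the gauge $t$ in place of $h$.

Theorem 1 states that (1.4) and (1.7) imply (1.5). Theorem 2 gives relative asymptotics of Máté–Nevai–Totik type, and Corollary 1 extends (1.3), for positive masses, to a continuous Sobolev product in place of $\int fg\,d\mu$. The example of Theorem 4 shows that both (a) and (b) are sharp. In (a), $|\log w|$ cannot be replaced by any function that grows more slowly. In (b), $h$ cannot be replaced by any gauge that is $o(h)$. Finally, Theorem 3 shows that (1.4) and $w>0$ a.e. still give (1.5) along a set of degrees of density one.

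There is no three-term recurrence to work with. Instead we multiply $s_n^{(N)}$ by a function of the second kind, and show that every limit of the normalized products has $H^1$ norm at most its value at the origin. Such a limit is constant. Section 2 collects the estimates needed for this. Sections 3 and 4 contain the positive results, and Section 5 the counterexample.

## 2. Auxiliary results

Let $\mathbb D$ be the unit disk, $\mathbb T$ the unit circle and $d\lambda=d\theta/2\pi$. Write $\mathcal P[\,\cdot\,]$ for the Poisson integral. We use the variables
$$\zeta=1/\varphi(z)\in\mathbb D,\qquad z=\tfrac12(\zeta^{-1}+\zeta),\qquad \sigma=\sqrt{z^2-1}=\tfrac12(\zeta^{-1}-\zeta).$$
A measure on $\Delta$ is identified with the even measure on $\mathbb T$ that is mapped to it by $x=\cos\theta$. Then $\mu_N$ has density $v(\theta)=\pi|\sin\theta|\,w(\cos\theta)$ with respect to $\lambda$. The real functions
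$$f_n(\theta)=s_n^{(N)}(\cos\theta)\sqrt{v(\theta)}$$
satisfy $\|f_n\|_2\le1$ in $L^2(\lambda)$.

The functions of the second kind are
$$r_n(z)=\Big\langle s_n,\frac1{z-x}\Big\rangle=\gamma_n^{-1}z^{-n-1}+O(z^{-n-2}),\qquad z\to\infty .$$
For $n>N$ put
$$P_n(\zeta)=\zeta^{n-N}s_n^{(N)}(z),\qquad R_n(\zeta)=n^{-N}\zeta^{N-n}\sigma^{N+1}r_n(z).\tag{2.1}$$
Then $P_n$ is a polynomial of degree $2(n-N)$, and $R_n$ is holomorphic in $\mathbb D$.

A star marks the objects belonging to a second product of the form (1.1) with the same $N$. It may coincide with the first.

**Lemma 1.** *Assume (1.4), and let $\|\cdot\|^*$ be equivalent to $\|\cdot\|$ on polynomials. Then*
$$\|p^{(i)}\|_{L^2(\mu_j)}\le C\|p\|,\qquad 0\le i\le j\le N,\tag{2.2}$$
*and the functions $s_jr_k$, $j\le k$, are locally uniformly bounded in $\mathbb C\setminus\Delta$. Moreover, for $|j-k|\le1$ and $k\to\infty$,*
$$|P_j(\zeta)R_k^*(\zeta)|\le\frac{C(1+\gamma_j/\gamma_k^*)}{(1-|\zeta|)^{4N+2}},\qquad P_j(0)R_k^*(0)=(1+o(1))\,2^{k-j}\frac{\gamma_j}{\gamma_k^*}.\tag{2.3}$$

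*Proof.* The identity $ip^{(i-1)}=(xp)^{(i)}-xp^{(i)}$ and (1.4) give (2.2) by downward induction on $i$. Hence $\|p/(z-x)\|\le C(d^{-1}+d^{-N-1})\|p\|$, where $d=\operatorname{dist}(z,\Delta)$. The same holds for the starred norm.

For $j\le k+1$, orthogonality applied to the polynomial $(s_j(z)-s_j(x))/(z-x)$ gives
$$s_j(z)r_k^*(z)=\Big\langle s_k^*,\frac{s_j}{z-x}\Big\rangle^*+\delta_{j,k+1}\frac{\gamma_j}{\gamma_k^*}.\tag{2.4}$$
This proves the local boundedness.

Let $1/2\le|\zeta|<1$, so that $(1-|\zeta|)^2/2\le d<1$. By (2.4), $|s_jr_k^*|\le C(1+\gamma_j/\gamma_k^*)d^{-N-1}$ in the disk of radius $d/2$ about $z$. The polynomial $s_j^{(N)}$ is a sum of at most $j^N$ polynomials $s_j(z)/\prod_{i=1}^N(z-z_i)$, where the $z_i$ are zeros of $s_j$. For each of them there is a circle about $z$, with radius in $[d/4,d/2]$, at distance at least $d/(16N)$ from $z_1,\dots,z_N$. The maximum principle yields
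$$|s_j^{(N)}(z)r_k^*(z)|\le Cj^N(1+\gamma_j/\gamma_k^*)\,d^{-2N-1}.$$
This is the bound in (2.3) for $|\zeta|\ge1/2$, and it extends to $|\zeta|<1/2$ by the maximum principle. The value at $0$ is read off from (2.1). ∎

In the next two lemmas $L\ge N$ is fixed, $k\to\infty$, and
$$\kappa=k-N,\qquad \rho=e^{-L/\kappa},\qquad \Pi f(\theta)=\mathcal P[f](\rho e^{i\theta}).$$
In inequalities between functions on $\mathbb T$, $o(1)$ stands for a sequence tending to zero in measure.

**Lemma 2.** *There are functions $X_k$ with $\|X_k\|_2^2\le\frac12(1+1/L)^2$ such that*
$$|R_k(\rho e^{i\theta})|\le2\sqrt v\,|X_k|+o(1).$$
*The functions $R_k(\rho e^{i\theta})$ are bounded in $L^1(E)$ for every closed set $E$ not containing $\theta=0,\pi$.*

*Proof.* Since $s_k$ is orthogonal to polynomials of degree less than $N$, Taylor's formula at $-1$ gives $\langle s_k,f\rangle=\int f^{(N)}d\tau$, where
$$d\tau=s_k^{(N)}d\mu_N+b(t)\,dt,\qquad b(t)=\sum_{j<N}\int_{(t,1]}\frac{(x-t)^{N-1-j}}{(N-1-j)!}\,s_k^{(j)}(x)\,d\mu_j(x).$$
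The total variation of $\tau$, and the supremum and total variation of $b$, are bounded uniformly in $k$. By orthogonality, the Fourier coefficients $\hat\tau(l)$ vanish for $|l|<\kappa$.

Put $\vartheta=\zeta\,d/d\zeta$. We have
$$-\frac d{dz}=\sigma^{-1}\vartheta,\qquad \frac{\sigma}{z-\cos\theta}=1+2\sum_{l\ge1}\zeta^l\cos l\theta .$$
Therefore
$$\sigma^{N+1}r_k=\sigma^{N+1}\Big(-\frac d{dz}\Big)^N\int\frac{d\tau(t)}{z-t}=2\sum_{i=0}^Nc_i(\zeta)\sum_{l\ge\kappa}l^i\hat\tau(l)\zeta^l .$$
Here $c_N=1$, and the $c_i$ are fixed rational functions with poles only at $\pm1$.

Extend $t^ie^{-L(t-1)}$, $t\ge1$, to a Schwartz function $\psi_i$ that vanishes for $t\le1/2$. Since $L\ge N$, we can arrange $|\psi_N|\le1+1/L$. By Poisson summation, the kernels $K_i(\theta)=\sum_l\psi_i(l/\kappa)e^{il\theta}$ are bounded by $C\kappa(1+\kappa|\theta|)^{-2}$ for $|\theta|\le\pi$. On $E$,
$$|R_k(\rho e^{i\theta})|\le2|K_N*\tau|+\frac{C_E}{k}\sum_{i<N}|K_i*\tau|.$$
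This gives the $L^1$ bound, and shows that the last term is $o(1)$.

Write $K=K_N$ and split $\tau$ into three parts.

The part coming from $b$ has Fourier coefficients $O(1/|l|)$, so its convolution with $K$ tends to zero in $L^2$.

If $\mu_s$ is the singular part of $\mu_N$, then
$$|K*(s_k^{(N)}\mu_s)|^2\le\big(|K|*((s_k^{(N)})^2\mu_s)\big)\,\big(|K|*\mu_s\big).$$
The first factor is bounded in $L^1$, and the second tends to zero a.e.

The remaining part is $f_k\sqrt v\,d\lambda$, and
$$\|K*(f_k\sqrt v)-\sqrt v\,(K*f_k)\|_1\le\int|K(t)|\,\big\|\sqrt{v(\cdot-t)}-\sqrt v\big\|_2\,d\lambda(t)\to0 .$$

Take $X_k=K*f_k$. The kernel $K$ contains only positive frequencies and $f_k$ is real, so Parseval's identity gives the bound on $\|X_k\|_2$. ∎

**Lemma 3.** *Let $|j-k|\le1$ and $u_M(\theta)=\log^+(|P_j(e^{i\theta})|/M)$, $M>0$. For large $k$ and every measurable $E\subset\mathbb T$,*
$$\int_E\Pi u_M\,d\lambda\le\int_Eu_M\,d\lambda+2L\,\lambda(\mathbb T\setminus E).\tag{2.5}$$
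*If $w>0$ a.e., there are functions $Y_k$ with $\|Y_k\|_2^2\le\frac12(1+e^{-L})$ such that*
$$\sqrt v\,|P_j(\rho e^{i\theta})|\le|Y_k|+o(1).$$

*Proof.* Put $\kappa'=j-N$. On $\mathbb T$, $|P_j|$ is a constant times a product of $2\kappa'$ factors $|1-ae^{i\theta}|$ with $|a|\le1$. For such $a$,
$$|1-\rho a|^2-\rho|1-a|^2=(1-\rho)(1-\rho|a|^2)\ge0 .$$
Hence $\log|P_j|\le\Pi\log|P_j|+\kappa'\log(1/\rho)$, and so $u_M\le\Pi u_M+2L$. Since $\Pi$ preserves integrals,
$$\int_E(\Pi u_M-u_M)\,d\lambda=\int_{\mathbb T\setminus E}(u_M-\Pi u_M)\,d\lambda ,$$
and (2.5) follows.

Now let $w>0$ a.e. The set $\{u_M>0\}$ has measure at most $\lambda\{v<1/M\}+1/M$. Applying (2.5) to its complement, we see that
$$\Pi u_M\to0\ \text{ in measure as }M\to\infty,\text{ uniformly in }k.\tag{2.6}$$

Let $O$ be the outer function with $|O|=e^{-u_M}$ on $\mathbb T$. Then $|P_jO|\le M$, and $(P_jO)(\rho e^{i\theta})=\Pi(P_jO)(\theta)$. For fixed $M$, continuity of translations in $L^2$ gives
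$$\sqrt v\,\Pi(P_jO)=\Pi(\sqrt v\,P_jO)+o(1).$$
On $\mathbb T$ we have $\sqrt v\,P_j=e^{i\kappa't}f_j$. Put $Y_k=\Pi(e^{i\kappa't}f_j)$. Since $|O|\le1$ and $|O(\rho e^{i\theta})|=e^{-\Pi u_M}$, the Cauchy–Schwarz inequality gives
$$|\Pi(\sqrt v\,P_jO)-O(\rho e^{i\theta})Y_k|^2\le\Pi(f_j^2)\,\big(\Pi|O|^2-|O(\rho e^{i\theta})|^2\big)\le2\,\Pi(f_j^2)\,\Pi u_M .$$
Thus
$$\sqrt v\,|P_j(\rho e^{i\theta})|\le|Y_k|+e^{\Pi u_M}\Big(\sqrt{2\,\Pi(f_j^2)\,\Pi u_M}+o(1)\Big).$$
The functions $\Pi(f_j^2)$ are bounded in $L^1$. Letting $k\to\infty$ and then $M\to\infty$, we obtain the asserted inequality from (2.6).

Finally, $\|Y_k\|_2^2=\sum_l|\hat f_j(l)|^2\rho^{2|l+\kappa'|}$. Pairing $l$ with $-l$ bounds this by $\frac12(1+\rho^{2\kappa'})\le\frac12(1+e^{-L})$. ∎

The last lemma is a form of the sawtooth argument used for Beurling–Carleson sets by Khrushchev [4]; see also [5].

**Lemma 4.** *Let $u$ be continuous on $\overline{\mathbb D}$ and subharmonic in $\mathbb D$, with $0\le u(\zeta)\le K\log\frac A{1-|\zeta|}$, $A\ge1$. Let $U\subset\mathbb T$ be open, with components of lengths $\ell_i\le 1$, where $\sum h(\ell_i)\le\varepsilon<1$. Put $E=\mathbb T\setminus U$. Then*
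$$u(\zeta)\le\mathcal P[u1_E](\zeta)+\frac{C(A,K)\,\varepsilon}{1-|\zeta|},\qquad|\zeta|<1-\varepsilon .$$

*Proof.* Let $d(\theta)$ be the angular distance to $E$, and put
$$\Omega=\{re^{i\theta}:0\le r<1-d(\theta)\},\qquad V=C_1\,1_U\log(2A/d).$$
Seen from $(1-d(\theta))e^{i\theta}$, the arc $|t-\theta|<d(\theta)$ has harmonic measure bounded below by an absolute constant. On this arc $d(t)\le2d(\theta)$. Hence $u\le\mathcal P[V]$ on $\partial\Omega\cap\mathbb D$, if $C_1$ is a suitable multiple of $K$.

Also, $u-\mathcal P[u1_E]-\mathcal P[V]\le\mathcal P[u1_U-V]$. The function $u1_U-V$ is bounded above and is nonpositive near each point of $E$. So the left side has nonpositive upper limits on $E$.

By the maximum principle, $u\le\mathcal P[u1_E]+\mathcal P[V]$ in $\Omega$, which contains $|\zeta|<1-\varepsilon$. It remains to note that $\int V\,d\lambda\le C(A,K)\sum h(\ell_i)$. ∎

## 3. Ratio and relative asymptotics

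**Definition 1.** Two products of the form (1.1), with the same $N$, are *comparable* if their norms are equivalent on polynomials and $cw\le w^*\le Cw$ a.e. for some $c,C>0$.

This is the case, for example, if $d\mu_j^*=g_j\,d\mu_j$ with $g_j$ and $1/g_j$ bounded. Conditions (1.4) and (1.7) pass from a product to any comparable one. We denote by $D$ the outer function in $\mathbb D$ with
$$D(0)>0,\qquad|D(e^{i\theta})|^2=\frac{w(\cos\theta)}{w^*(\cos\theta)} .$$

**Lemma 5.** *Consider two comparable products satisfying (1.4) and (1.7). Let $j-k\in\{-1,0,1\}$ be fixed, and put*
$$c_k=(1+\gamma_j/\gamma_k^*)^{-1},\qquad F_k=c_kP_jR_k^*D .$$
*The $F_k$ form a normal family in $\mathbb D$. If $c_k\to c$ and $F_k\to F$ along a subsequence, then $\|F\|_{H^1}\le c$.*

*Proof.* By (2.3), $|F_k(\zeta)|\le C(1-|\zeta|)^{-4N-2}$, which gives normality. Fix $L\ge N$. We have $|D(\rho e^{i\theta})|=\sqrt{v/v^*}+o(1)$, and $P_j(\rho e^{i\theta})$ is bounded in measure by Lemma 3. So Lemmas 2 and 3 give
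$$|F_k(\rho e^{i\theta})|\le\Phi_k+o(1),\qquad\Phi_k=2c_k|X_k^*Y_k| .\tag{3.1}$$
Passing to a further subsequence, we may assume that $\Phi_k\,d\lambda$ converges weakly to a measure $\eta$. By the Cauchy–Schwarz inequality,
$$\eta(\mathbb T)\le c\,(1+1/L)(1+e^{-L})^{1/2}.\tag{3.2}$$

Given $0<\varepsilon<1$, there is a set $U$ as in Lemma 4 that contains $\theta=0,\pi$ and is such that $\log v\in L^1(E)$. Indeed, first put into $U$ short arcs about $0$ and $\pi$. Off these arcs the map $\theta\mapsto\cos\theta$ is bi-Lipschitz on each half circle, so (1.7) supplies the remaining arcs. Overlapping arcs may be merged, because $h$ is increasing and subadditive.

Put $\Lambda_k(\zeta)=\log(1+|F_k(\rho\zeta)|)$, and on $E$ put $e_k=(\Lambda_k-\log(1+\Phi_k))^+$. By (3.1), $e_k\to0$ in measure. For every $M$,
$$e_k\le\big[C+\log(1+M)+\log(1+|R_k^*(\rho e^{i\theta})|)\big]+\Pi u_M .$$
The terms in brackets are uniformly integrable on $E$, by Lemma 2. Hence (2.5) gives
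$$\limsup_k\int_Ee_k\,d\lambda\le\sup_k\int_Eu_M\,d\lambda+2L\varepsilon .$$
Now $u_M\le f_j^2/M+\log^+(1/(Mv))$ and $\log v\in L^1(E)$. The supremum therefore tends to zero as $M\to\infty$, and $\limsup\int_Ee_k\,d\lambda\le2L\varepsilon$.

Apply Lemma 4 to $\Lambda_k$, use Jensen's inequality, and let $k\to\infty$. We obtain
$$\log(1+|F(\zeta)|)\le\log(1+\mathcal P[\eta](\zeta))+\frac{C(1+L)\varepsilon}{1-|\zeta|},\qquad|\zeta|<1-\varepsilon ,$$
with $C$ independent of $\varepsilon$. Letting $\varepsilon\to0$ gives $|F|\le\mathcal P[\eta]$, so $\|F\|_{H^1}\le\eta(\mathbb T)$. Now use (3.2) and let $L\to\infty$. ∎

**Theorem 1.** *Assume (1.4) and (1.7). Then $\gamma_{n+1}/\gamma_n\to2$, and for each fixed $\nu\ge0$*
$$\frac{S_{n+1}^{(\nu)}(z)}{S_n^{(\nu)}(z)}\rightrightarrows\frac{\varphi(z)}2,\qquad\frac1n\,\frac{S_n^{(\nu+1)}(z)}{S_n^{(\nu)}(z)}\rightrightarrows\frac1{\sqrt{z^2-1}} .\tag{3.3}$$
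*Every neighborhood of $\Delta$ contains all the zeros of $S_n$ for large $n$.*

*Proof.* Use Lemma 5 with two equal products, so that $D=1$. By (2.3), $F(0)=2^{k-j}(1-c)$, and this is at most $\|F\|_{H^1}\le c$.

For $j=k+1$ we get $c\ge1/3$ for every limit point $c$, that is, $\limsup\gamma_{k+1}/\gamma_k\le2$. For $j=k-1$ we get $c\ge2/3$, that is, $\limsup\gamma_{k-1}/\gamma_k\le1/2$. Thus $\gamma_{k+1}/\gamma_k\to2$.

Consequently $F(0)=c\ge\|F\|_{H^1}$ in all three cases, with $c>0$. This forces $F\ge0$ a.e. on $\mathbb T$, and so $F\equiv c$. We have proved that
$$P_jR_k\to1\quad\text{locally uniformly in }\mathbb D,\qquad|j-k|\le1.\tag{3.4}$$

In particular, on a given compact set $R_k$ has no zeros for large $k$, and $R_{k+1}/R_k\to1$. Taking logarithmic derivatives and averaging in $k$ gives $R_k'/(kR_k)\to0$. By (2.1),
$$\frac{r_k}{r_{k+1}}\rightrightarrows\varphi,\qquad\frac{r_k'}{kr_k}\rightrightarrows-\frac1\sigma .\tag{3.5}$$
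By induction on $i$ it follows that $k^{-i}r_k\,(1/r_k)^{(i)}\rightrightarrows\sigma^{-i}$.

The functions $G_k=s_kr_k$ are locally bounded, by Lemma 1. Leibniz' rule for $s_k=G_k/r_k$ therefore gives
$$k^{-\nu}s_k^{(\nu)}r_k-\sigma^{-\nu}G_k\rightrightarrows0 .$$
For $\nu=N$ the first term equals $\sigma^{-N-1}P_kR_k$, so $G_k\rightrightarrows1/\sigma$ by (3.4). Hence $k^{-\nu}s_k^{(\nu)}r_k\rightrightarrows\sigma^{-\nu-1}$ for all $\nu$. With (3.5), this proves (3.3). It also shows that a compact subset of $\mathbb C\setminus\Delta$ contains no zeros of $S_n$ for large $n$.

Finally, the zeros are bounded, as observed in [8]. If $S_n=(x-z_0)q$, then $q\perp S_n$, and so $|z_0|\,\|q\|\le\|xq\|\le C\|q\|$. ∎

**Theorem 2.** *For two comparable products satisfying (1.4) and (1.7), we have $\gamma_n^*/\gamma_n\to D(0)$, and for each fixed $\nu\ge0$*
$$\frac{(s_n^*)^{(\nu)}(z)}{s_n^{(\nu)}(z)}\rightrightarrows D\Big(\frac1{\varphi(z)}\Big).$$

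*Proof.* Lemma 5 with $j=k$ gives $(1-c)D(0)\le c$, that is, $\limsup D(0)\gamma_k/\gamma_k^*\le1$. Exchanging the two products replaces $D$ by $1/D$. Hence $D(0)\gamma_k/\gamma_k^*\to1$.

As before, $F$ is then constant, and $P_kR_k^*D\to1$. Since $P_k^*R_k^*\to1$ by (3.4), we get $P_k^*/P_k\to D$. This is the case $\nu=N$. The other cases follow from the second formula in (3.3). ∎

The limit depends only on the highest order weights. We now add discrete terms, which in general destroy (1.4).

**Corollary 1.** *Assume (1.4) and (1.7). Let $c_1,\dots,c_m\in\mathbb R\setminus\Delta$ be distinct, let $I_j$ be finite sets of nonnegative integers, and let $M_{j,i}>0$. The monic orthogonal polynomials $\widehat S_n$ of*
$$\langle f,g\rangle+\sum_{j=1}^m\sum_{i\in I_j}M_{j,i}f^{(i)}(c_j)g^{(i)}(c_j)$$
*satisfy (1.3) with $S_n$ in place of $L_n$.*

*Proof.* For $\xi\in\ell^2$ put $p=\sum_{l\le n}\xi_ls_{n-l}$ and $H_n=p/s_n$. By Theorem 1, the vectors $(s_{n-l}(z)/s_n(z))_{l\ge0}$, completed by zeros, converge in $\ell^2$ to $(\varphi(z)^{-l})_{l\ge0}$, locally uniformly in $z$. So do their derivatives.

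At $c=c_j$, with $\epsilon_n=\sigma(c)/n$, Leibniz' rule and (3.3) give
$$\frac{p^{(i)}(c)}{s_n^{(i)}(c)}=\sum_{r\le i}\Big(\binom ir+o(1)\Big)\epsilon_n^r\,H_n^{(r)}(c),\qquad i\in I_j .$$
The matrix $\big(\binom ir\big)$, $i\in I_j$, $0\le r<|I_j|$, reduces to a Vandermonde matrix and is invertible. Hence an invertible linear transformation, with entries growing at most polynomially in $n$, turns these functionals of $\xi$ into functionals that converge in norm to
$$\xi\mapsto\Big(\sum_l\xi_l\varphi^{-l}\Big)^{(r)}(c),\qquad r<|I_j| .$$
Collect them, for all $j$, in a map $\mathcal L_n$, with limit $\mathcal L$.

The discrete term of $p$ vanishes if $\mathcal L_n\xi=0$. It is at least $A_n|\mathcal L_n\xi|^2$, with $A_n\to\infty$, because $s_n^{(i)}(c_j)$ grows geometrically. The coefficient vector of $\gamma_n\widehat S_n$ minimizes $\|\xi\|^2$ plus the discrete term, subject to $\xi_0=1$. The components of $\mathcal L$ and the functional $\xi_0$ are linearly independent. So these minimizers converge in $\ell^2$ to the vector of least norm with $\xi_0=1$ and $\mathcal L\xi=0$.

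For that vector, $\sum\xi_l\zeta^l$ is a normalized Blaschke product:
$$\sum_l\xi_l\zeta^l=\prod_j\left(\frac{1-\varphi(c_j)\zeta}{1-\zeta/\varphi(c_j)}\right)^{|I_j|}.$$
It remains to use $2(z-c)=(\varphi(z)-\varphi(c))\big(1-\frac1{\varphi(z)\varphi(c)}\big)$. ∎

## 4. Ratio asymptotics along almost all degrees

The next proof combines the test polynomial bound for Christoffel functions of [16] with the arithmetic–geometric mean argument that Simon [19] used for Jacobi matrices.

**Theorem 3.** *Assume (1.4) and $w>0$ a.e. Then $\gamma_{n+1}/\gamma_n\to2$ and (1.5) hold as $n\to\infty$ in a set of density one.*

*Proof.* We have
$$\sum_{k<n}f_k(\theta)^2=v(\theta)\max_{\deg p<n}\frac{p^{(N)}(\cos\theta)^2}{\|p\|^2}.$$
Let $E_n(t)=\sum_{l=1}^{n-N-1}\cos lt$. Choose $p$ with
$$p^{(N)}(\cos t)=\tfrac12\big(E_n(t-\theta)+E_n(t+\theta)\big),\qquad p^{(j)}(-1)=0\quad(j<N).$$
The integrals of $E_n$ over arcs are uniformly bounded, so the $p^{(j)}$, $j<N$, are uniformly bounded on $\Delta$. Also $E_n(t)^2\le C\min(n^2,t^{-2})$ for $|t|\le\pi$. At each Lebesgue point $\theta\ne0,\pi$ of $\mu_N$ we thus get
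$$\|p\|^2=\frac{nv(\theta)}4+o(n),\qquad p^{(N)}(\cos\theta)=\frac n2+O(1).$$
Hence $\liminf n^{-1}\sum_{k<n}f_k^2\ge1$ a.e. Since $\|f_k\|_2\le1$, it follows that
$$\frac1n\sum_{k<n}f_k^2\to1\quad\text{in }L^1(\lambda),\qquad\sum_{k<n}(1-\|f_k\|_2^2)=o(n).\tag{4.1}$$

Put $B(p)=\sum_{i<j\le N}\|p^{(i)}\|^2_{L^2(\mu_j)}$. The form $\|p\|^2+B(p)$ is again of type (1.1), with the same $\mu_N$. Let $\beta_1,\dots,\beta_n$ be the eigenvalues of $B$ relative to $\|\cdot\|^2$ on polynomials of degree less than $n$. The second relation in (4.1), applied to the new form, gives $\sum\beta_i/(1+\beta_i)=o(n)$. The $\beta_i$ are bounded by (2.2), so
$$\sum_{k<n}B(s_k)=o(n).\tag{4.2}$$

Let $a_k=\gamma_{k-1}/\gamma_k=\langle xs_{k-1},s_k\rangle$, which is a bounded sequence. Expanding the derivatives, we find
$$\langle xs_k,s_{k-1}\rangle=a_k+O\big(\sqrt{B(s_k)}+\sqrt{B(s_{k-1})}\big).$$
By (4.1) and (4.2), $\sum_{k<n}\|xs_k\|^2=n\int\cos^2\theta\,d\lambda+o(n)=n/2+o(n)$. With $d_k=xs_k-a_{k+1}s_{k+1}-a_ks_{k-1}$, we conclude that
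$$\sum_{1\le k<n}(\|d_k\|^2+2a_k^2)=\frac n2+o(n).$$

On the other hand, $\|S_n\|$ is at least the $L^2(\mu_N)$ norm of the monic orthogonal polynomial of $\mu_N$ of degree $n-N$. The $n$th root of that norm tends to $1/2$, because $w>0$ a.e. [17]. Thus $\sum_{k<n}\log4a_k^2\ge-o(n)$, and
$$\sum_{1\le k<n}\big(2\|d_k\|^2+4a_k^2-1-\log4a_k^2\big)\le o(n).$$
Since $t^2-1-\log t^2\ge(t-1)^2$, there is a set of density one along which $a_{n+i}\to1/2$ and $\|d_{n+i}\|\to0$ for every fixed $i\in\mathbb Z$.

Along this set, by (1.4),
$$\langle s_{n+i},x^ls_n\rangle\to\int\cos^l\theta\,\cos i\theta\,d\lambda$$
for all fixed $i$ and $l\ge0$. By (2.4), $s_nr_{n+i}\to\varphi^{-i}/\sigma$ for $i\ge0$ and large $|z|$. By Lemma 1 and Vitali's theorem, the convergence is locally uniform in $\mathbb C\setminus\Delta$. Hence
$$\frac{s_{n+1}}{s_n}=\frac{s_{n+1}r_{n+1}}{s_nr_{n+1}}\rightrightarrows\varphi .\qquad∎$$

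## 5. A positive weight without ratio asymptotics

We first construct a periodic weight for which a leading term $\cos mt$ is much cheaper than a leading term $\sin mt$. Narrow spikes of the weight penalize both the values and the derivatives of a polynomial, and so impose more conditions than a standard weight can. We then transplant the weight to $\Delta$ by a Chebyshev polynomial, as is done for sieved orthogonal polynomials; compare [3].

In this section $C$ and $c$ denote positive absolute constants.

**Lemma 6.** *Let $B\ge1$, let $m\ge m_0(B)$, and put $\delta=B/\log m$. There is an even $2\pi$-periodic weight $W$, with $m^{-10}\le W\le1$ and $W(t)=1$ for $8\delta\le|t|\le\pi$, that has the following property. Put*
$$Q(U)=\int_{-\pi}^\pi(U'^2+m^{-2}U^2)\,W\,dt .$$
*There is a cosine polynomial $P=\cos mt+(\text{lower degree})$ such that*
$$Q(P)\le Ce^{-B/2\pi}Q(U)$$
*for every real trigonometric polynomial $U=\sin mt+(\text{lower degree})$.*

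*Proof.* Write $\widetilde O(m^a)$ for $O(m^a(\log m)^b)$ with some fixed $b$, the constants being allowed to depend on $B$. Let $\mathcal S(a)$ be the class of smooth periodic functions, depending on $m$, whose derivatives of each order $r\ge0$ are $\widetilde O(m^a)$. Harmonic conjugation preserves $\mathcal S(0)$.

*The weight.* Fix an even $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Let $g$ and $q$ be the outer functions, positive at $0$, with
$$V(t):=|g(e^{it})|=m^{5\chi(t/4\delta)},\qquad|q(e^{it})|=m^{\chi(2t/\delta)/2},\qquad|t|\le\pi .$$
Then $g(0)\ge1$ and $q(0)\ge e^{B/4\pi}$. On the circle, $g\in\mathcal S(5)$ and $q\in\mathcal S(1/2)$. Write $g=Ve^{i\psi}$, where $\psi\in\mathcal S(0)$ is odd, and put $\Theta(t)=mt-\psi(t)$. Thus
$$Ve^{i\Theta}=e^{imt}\bar g,\qquad\Theta'=m+\widetilde O(1).$$

Let $t_j$ be the points of $[-3\delta,3\delta]$ with $\Theta(t_j)=\pi j$. There are at most $m$ of them. Let $J_j$ be the interval centered at $t_j$, of length $m^{-5}$ for even $j$ and $m^{-7}$ for odd $j$. Define
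$$W=1\ \text{ on }\bigcup J_j,\qquad W=V^{-2}\ \text{ elsewhere}.$$

*The upper bound.* Consider the even function
$$P_0=V\big(\cos\Theta-\chi(t/4\delta)\big)=\operatorname{Re}(e^{imt}\bar g)-V\chi(t/4\delta).$$
The Fourier coefficients of $g$ and of $V\chi(t/4\delta)$ are $\widetilde O(m^5)|l|^{-r}$ for every $r$. Hence the $m$th Fourier sum of $P_0$ differs from $P_0$ by $o(1)$ in $C^1$, and its leading term is $(g(0)+o(1))\cos mt$. Let $P$ be this sum divided by its leading coefficient.

We have $|P_0|\le2V$ and $|P_0'|\le2mV$, so the complement of $\bigcup J_j$ contributes at most $Cm^2$ to $Q(P_0)$. For $|t|\le4\delta$ we have $P_0=m^5(\cos\Theta-1)$ and $|P_0''|\le2m^7$. Moreover $P_0'(t_j)=0$ for all $j$, and $P_0(t_j)=0$ for even $j$. It follows that $J_j$ contributes at most $C/m$ for even $j$, and at most $Cm$ for odd $j$. Therefore
$$Q(P)\le Cm^2/g(0)^2.\tag{5.1}$$

*The lower bound.* Let $U$ be any real trigonometric polynomial of degree at most $m$ with $Q(U)=m^2$. We claim that
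$$|\operatorname{Im}\hat U(m)|\le C\,g(0)/q(0).\tag{5.2}$$
By homogeneity, this gives $Q(U)\ge cm^2q(0)^2/g(0)^2$ for $U=\sin mt+\cdots$. Together with (5.1), that proves the lemma.

Put $y=m^{-5}U$. Then $\int y'^2\le m^2$, so $|y'|\le Cm^{3/2}$ and $|y''|\le Cm^{5/2}$. Also
$$\sum_j\int_{J_j}(y'^2+m^{-2}y^2)\,dt\le m^{-8}.$$
Comparing the values at $t_j$ with the means over $J_j$, we get
$$\sum_jy'(t_j)^2+\sum_{j\text{ even}}y(t_j)^2\le\frac Cm,\qquad\text{hence}\qquad\sum_j|y'(t_j)|+\sum_{j\text{ even}}|y(t_j)|\le C.\tag{5.3}$$
Consecutive $t_j$ with even index are at most $7/m$ apart. Integrating $y'$ from these points, we obtain
$$\int_{|t|\le2\delta}y^2\,dt\le C.\tag{5.4}$$
In particular $|y|\le Cm$ everywhere.

Let $f\in\mathcal S(a)$ be supported in $|t|\le2\delta$, and let $Y$ be $y$ or $y'$. Poisson summation in the variable $\Theta$ gives
$$2\pi\sum_{j\text{ even}}\frac{f(t_j)Y(t_j)}{\Theta'(t_j)}=\sum_{l\in\mathbb Z}\int fYe^{il\Theta}\,dt .$$
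The same formula holds for odd $j$, with the factor $(-1)^l$ on the right. If $|l|\ge2$ and $|n|\le m$, the phase $l\Theta+nt$ has derivative of modulus at least $|l|m/3$, and its higher derivatives are $|l|\,\widetilde O(1)$. Repeated integration by parts shows that the terms with $|l|\ge2$ add up to $O(m^{-r})$ for every $r$. So (5.3) implies
$$\int fy'\,dt,\quad\int fy'\cos\Theta\,dt,\quad\int fy\,(1+2\cos\Theta)\,dt\ =\ \widetilde O(m^{a-1}).\tag{5.5}$$

We now use $q$ as a quenching function in the manner of Carleman. Both $U'e^{-imt}$ and $\bar q/\bar g$ contain only nonpositive frequencies. Hence
$$2\pi im\,\hat U(m)\frac{q(0)}{g(0)}=\int_{-\pi}^\pi\frac{U'}V\,e^{-i\Theta}\bar q\,dt .$$
Write $q=q_1+iq_2$ on the circle, and note that $q_2$ is odd. Taking real parts gives
$$-2\pi m\operatorname{Im}\hat U(m)\frac{q(0)}{g(0)}=\int_{-\pi}^\pi\frac{U'}V\,(q_1\cos\Theta-q_2\sin\Theta)\,dt.\tag{5.6}$$

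Split the integral using $\eta(t)=\chi(t/\delta)$ and $1-\eta$. Where $\eta\ne1$ we have $|q|=1$. Since $W\ge V^{-2}$, the part with $1-\eta$ is at most $\sqrt{2\pi}\,m$ in modulus.

Where $\eta\ne0$ we have $U'/V=y'$. By (5.5), $\int\eta q_1y'\cos\Theta\,dt=\widetilde O(m^{-1/2})$. Next,
$$-\int\eta q_2y'\sin\Theta\,dt=\int(\eta q_2)'y\sin\Theta\,dt+\int fy\cos\Theta\,dt,\qquad f=\eta q_2\Theta'\in\mathcal S(3/2).$$
The first term on the right is $\widetilde O(m^{1/2})$, by (5.4). The function $f$ is odd, so $f=F'$ with $F\in\mathcal S(3/2)$ supported in $|t|\le2\delta$. By (5.5),
$$2\int fy\cos\Theta\,dt=\int fy\,(1+2\cos\Theta)\,dt+\int Fy'\,dt=\widetilde O(m^{1/2}).$$
Thus the right side of (5.6) is at most $3m$ in modulus for $m\ge m_0(B)$, and (5.2) follows. ∎

**Lemma 7.** *Let $W$ be as in Lemma 6, and put $\omega(\cos\theta)=W(m\theta)$ and $n=m^2$. For the product (1.6) with weight $\omega$,*
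$$\|S_{n+2}\|^2\le Ce^{-B/2\pi}\|S_{n-3}\|^2 .$$

*Proof.* The function $p(\cos\theta)=\sin^2\theta\,P(m\theta)$ is a polynomial in $x=\cos\theta$ of degree $n+2$, with leading coefficient $-2^{n-1}$. It satisfies
$$p^2+p'^2\le C\big(P(m\theta)^2+m^2P'(m\theta)^2\big).$$
By the extremal property of $S_{n+2}$, we get $\|S_{n+2}\|^2\le C4^{-n}m^2Q(P)$.

Next, $u(\theta)=\sin^3\theta\,S_{n-3}(\cos\theta)$ is a sine polynomial with leading term $-2^{1-n}\sin n\theta$, and
$$\int_{-\pi}^\pi(u^2+u'^2)\,W(m\theta)\,d\theta\le C\|S_{n-3}\|^2 .$$
Average $u$ over the translations by multiples of $2\pi/m$. By convexity this does not increase the integral. The average has the form $-2^{1-n}U(m\theta)$ with $U=\sin mt+\cdots$. Hence $4^{-n}m^2Q(U)\le C\|S_{n-3}\|^2$, and Lemma 6 completes the proof. ∎

**Theorem 4.** *Let $h_1>0$ satisfy $h_1(t)/h(t)\to0$ as $t\to0$. Let $\Psi\ge0$ be nondecreasing on $[0,\infty)$, with $\Psi(t)/t\to0$ as $t\to\infty$. There is a weight $w$ on $\Delta$ with $0<w\le1$ a.e. and*
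$$\lim_{t\to0}\mathcal H_{h_1}(\{w<t\})=0,\qquad\int_{-1}^1\Psi\Big(\log\frac1w\Big)\frac{dx}{\sqrt{1-x^2}}<\infty,\tag{5.7}$$
*for which the product (1.6) has the following properties. It satisfies (1.4), the ratios $\gamma_{n+1}/\gamma_n$ are unbounded, and $S_{n+1}(z)/S_n(z)$ diverges at every nonreal $z$ with $|z|>2$.*

*Proof.* Every product (1.6) satisfies $\|xp\|\le2\|p\|$. Write $a_l=\gamma_{l-1}/\gamma_l=\|S_l\|/\|S_{l-1}\|$.

For the weight $\omega$ of Lemma 7, the set $A=\{\omega<1\}$ has $\theta$-measure at most $16\delta$. It is covered by $m$ intervals of length $16\delta/m$, and $mh(16\delta/m)\le32B$ for large $m$. So for fixed $B$ and $m\to\infty$,
$$\delta\to0,\qquad\mathcal H_{h_1}(A)\to0,\qquad\delta\,\Psi(20\log m)\to0.\tag{5.8}$$

We choose such weights $\omega_1,\omega_2,\dots$ inductively, with parameters $B_i,m_i,\delta_i$ and sets $A_i$. Put $w_0=1$ and $w_i=\omega_1\cdots\omega_i$. Since
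$$(\inf w_{i-1})\,\omega_i\le w_i\le\omega_i ,$$
Lemma 7 allows us to fix $B_i$ so that, for every large $m_i$, the weight $w_i$ has $\|S_{n+2}\|<i^{-5}\|S_{n-3}\|$ with $n=m_i^2$. Then
$$a_{l_i}<1/i\quad\text{for some }l_i\text{ with }|l_i-m_i^2|\le2.\tag{5.9}$$

Once $m_i$ is chosen, $w_i$ is bounded below and Theorem 1 applies to it. So there is $l_i'>l_i$ with
$$\Big|\frac{S_{l_i'+1}(z)}{S_{l_i'}(z)}-\frac{\varphi(z)}2\Big|<\frac1i,\qquad2+\frac1i\le|z|\le i+3.\tag{5.10}$$
Conditions (5.9) and (5.10) involve finitely many moments. They therefore persist for all weights within some $L^1$ distance $\varepsilon_i>0$ of $w_i$.

By (5.8), we can take each $m_i$ so large that $m_i\ge m_1\cdots m_{i-1}$ and
$$16\delta_i\le2^{-i}\min(1,\varepsilon_1,\dots,\varepsilon_{i-1}),\qquad\mathcal H_{h_1}(A_i)\le2^{-i},\qquad\delta_i\Psi(20\log m_i)\le2^{-i}.$$

Let $w=\lim w_i$. Almost every point lies in only finitely many $A_i$, so $w>0$ a.e. Also $\|w-w_i\|_{L^1}<\varepsilon_i$, so (5.9) and (5.10) hold for $w$ and all $i$. The set $\{w<\inf w_i\}$ is contained in $\bigcup_{j>i}A_j$. On $A_i\setminus\bigcup_{j>i}A_j$ we have $\log(1/w)\le20\log m_i$. These two facts give (5.7). By (5.9), the ratios $\gamma_{n+1}/\gamma_n$ are unbounded.

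It remains to prove divergence. Write
$$xs_l=a_{l+1}s_{l+1}+b_ls_l+q,$$
where $b_l$ is real, $\deg q<l$ and $\|q\|\le2$. The compression of multiplication by $x$ to polynomials of degree less than $l$ has norm at most $2$. So for $|z|>2$ there is a polynomial $p$ of degree less than $l$ with
$$(z-x)p=q-a_l\langle p,s_{l-1}\rangle s_l,\qquad\|p\|\le\frac2{|z|-2}.$$
Putting $x=z$ gives $q(z)=a_l\langle p,s_{l-1}\rangle s_l(z)$. Since $s_l(z)\ne0$ for $|z|>2$, we obtain
$$\Big|\frac{S_{l+1}(z)}{S_l(z)}-(z-b_l)\Big|\le\frac{2a_l}{|z|-2}.$$
Along $l_i$, the imaginary part of $S_{l+1}(z)/S_l(z)$ therefore tends to $\operatorname{Im}z$. Along $l_i'$ it tends to $\operatorname{Im}\varphi(z)/2$. These limits differ for nonreal $z$, because $z-\varphi(z)/2=1/(2\varphi(z))$ is not real. ∎

The standard orthogonal polynomials of this weight satisfy (1.2), by Rakhmanov's theorem. Thus (1.2), which suffices for the discrete products of [6], does not suffice for continuous ones. It does not suffice even when $|\log w|^p$ is integrable for every $p<1$.

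Theorem 4 shows that (1.7) is sharp on the scale of gauges and on the scale of integrability conditions. We do not claim that (1.7) is necessary for each individual weight, and we leave open the problem of characterizing the products (1.1) that satisfy (1.5).
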